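\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Parabolic Higgs Bundles with Arbitrary Weights]{Moduli Spaces of Parabolic Higgs Bundles with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

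\begin{abstract}
We study the moduli space of parabolic Higgs bundles with fixed determinant when the weights are not assumed generic, so that the space is usually singular. In rank two, its Poincar\'e polynomial is found for every choice of weights. In arbitrary rank, provided one of the flags is full, closed formulas in terms of generic moduli spaces are given for the Betti numbers of the moduli stack and for the intersection Betti numbers and weight polynomial of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact curve with $n\geq 1$ marked points. By the theorems of Mehta--Seshadri \cite{MS}, Hitchin \cite{Hi} and Simpson \cite{Si}, semisimple representations of the fundamental group of the punctured curve, with holonomy in prescribed unitary conjugacy classes, correspond to polystable parabolic Higgs bundles. The conjugacy classes are recorded by the weights $\alpha$. The moduli space $\cN^0_\alpha$ of parabolic Higgs bundles with fixed determinant is smooth for generic $\alpha$, and it acquires singularities when $\alpha$ lies on a wall. Natural choices, such as traceless holonomy in rank two around an even number of points, lie on many walls at once.

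For rank two and generic weights, Boden and Yokogawa \cite{BY} computed the Poincar\'e polynomial of $\cN^0_\alpha$ and found that it does not depend on $\alpha$. Thaddeus \cite{Th} described the effect of crossing a wall, and Garc\'\i a-Prada, Gothen and Mu\~noz \cite{GGM} treated rank three. When the determinant is not fixed, Mellit \cite{Me} obtained the Poincar\'e polynomial in every rank, as conjectured in \cite{HLRV}. The effect of fixing the determinant is the subject of topological mirror symmetry \cite{GO,Sh}. All of these computations of Betti numbers are for generic weights.

Our purpose is to remove that hypothesis. In rank two, we determine the Betti numbers of $\cN^0_\alpha$ for all weights (Theorem \ref{thm:two}). The walls through $\alpha$ form a set of vertices of a cube, and the answer is the polynomial of \cite{BY} with a correction involving the Hilbert function of this set. In arbitrary rank, we assume that the flag at one point is full, and we allow any genus, degree and weights. We express three invariants as explicit sums of Poincar\'e polynomials of generic moduli spaces (Theorem \ref{thm:main}). They are the Poincar\'e series of the ordinary cohomology of the moduli stack, the intersection Poincar\'e polynomial, and the weight polynomial of $H^*(\cN^0_\alpha)$. An example shows that the Betti numbers of $\cN^0_\alpha$ itself obey no formula of this kind. We do not determine them individually in rank three or more, nor do we treat the case in which no flag is full.

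The closest earlier results on ordinary cohomology concern rank two without marked points. There the equivariant Betti numbers were found by Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{DWWW}, and those of the singular moduli space in \cite{DWW}. Our passage from the first to the second in \S 4 follows the strategy of \cite{CLM,DWW}. In higher rank, motivic classes of parabolic Higgs stacks are known for all weights \cite{FSS}, as are the E-series of non-generic character stacks \cite{Sco}. Those formulas resemble ours, but they concern cohomology with compact supports, which for a singular stack is not dual to ordinary cohomology. Intersection cohomology is better understood. Davison, Hennecart and Schlegel Mejia \cite{DHS1,DHS2} relate it to the Borel--Moore homology of the stack for general 2-Calabi--Yau categories; see also \cite{Ma,MM}. Part (b) of Theorem \ref{thm:main} is the fixed determinant form of what their theory leads one to expect, and we prove it directly.

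In \S 2 we place the Higgs stack inside a smooth stack of parabolic $K(D)$ pairs with the same cohomology. For generic weights such a comparison is a familiar device; see for instance \cite{HMMS}. The three formulas are stated in \S 3.1. In \S 3.2 we stratify the smooth stack using a nearby generic weight and apply the method of Atiyah and Bott \cite{AB}. The same argument, applied locally in \S 3.3, computes the fibres of the change of weights, and the remaining formulas follow in \S 3.4. Rank two is the subject of \S 4.

\section{Definitions and First Results}

\subsection{Types, weights and moduli spaces}

Let $X$ be a smooth connected projective complex curve of genus $g$, with canonical bundle $K$ and Jacobian $J$. Let $D=p_1+\cdots+p_n$ be a reduced divisor with $n\geq1$. A parabolic bundle is a vector bundle $E$ with flags and weights
\[
E_p=F_1(p)\supseteq\cdots\supseteq F_{s_p+1}(p)=0,\qquad
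0\leq\alpha_1(p)<\cdots<\alpha_{s_p}(p)<1
\]
at each $p\in D$. We allow the multiplicities $m_i(p)=\dim F_i(p)/F_{i+1}(p)$ to vanish, so that subbundles and quotients inherit flags with the same indices. A map is \emph{parabolic} at $p$ if it sends each $F_i(p)$ into $F_i(p)$, and \emph{strongly parabolic} if it sends each $F_i(p)$ into $F_{i+1}(p)$.

The \emph{type} of $E$ is $\gamma=(r,d,m)$, where $r\geq 1$ is its rank and $d$ its degree. Its slope is
\[
\mu_\alpha(\gamma)=\frac1r\Big(d+\sum_{p,i}m_i(p)\alpha_i(p)\Big).
\]
\emph{Throughout the paper the flag at $p_1$ is full}, meaning that $m_i(p_1)\leq1$ for all $i$. The $r$ indices $i$ with $m_i(p_1)=1$ are called the \emph{labels} of $\gamma$. For two types put
\[
\langle\gamma',\gamma''\rangle=(2g-2+n)r'r''-\sum_{p,i}m'_i(p)m''_i(p).
\]

\begin{defn}
An $\alpha$-decomposition of $\gamma$ is a set $\pi=\{\gamma_1,\dots,\gamma_k\}$ of types of equal $\alpha$-slope whose sum is $\gamma$. We write
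\[
|\pi|=k,\qquad N_{ij}=\langle\gamma_i,\gamma_j\rangle,\qquad N(\pi)=\sum_{i<j}N_{ij}.
\]
The finite set of $\alpha$-decompositions is denoted $\Pi_\alpha(\gamma)$. We call $\alpha$ generic for $\gamma$ if $\{\gamma\}$ is the only one.
\end{defn}

Distinct members of a decomposition have no label in common.

A parabolic $K(D)$ pair is a parabolic bundle with a parabolic map $\Phi:E\to E\otimes K(D)$. It is a \emph{Higgs bundle} if $\Phi$ is strongly parabolic at every point. We reserve the word \emph{pair} for the case in which $\Phi$ is strongly parabolic at $p_2,\dots,p_n$. Semistability is tested on $\Phi$-invariant subbundles. Let
\[
\fN_\alpha(\gamma)\subset\fQ_\alpha(\gamma)
\]
be the stacks of $\alpha$-semistable Higgs bundles and pairs of type $\gamma$. Both are closed in the stack of semistable $K(D)$ pairs. We use the following standard facts \cite{MS,Y1,Y2}.

\begin{enumerate}
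\item Semistable pairs of a given slope form an abelian category of finite length. Its subobjects and quotients are subbundles and quotient bundles with the induced flags.
\item Each of the two stacks is the quotient of a scheme by a reductive group, and has a good quotient, $\cN_\alpha(\gamma)$ or $\cQ_\alpha(\gamma)$. This is a quasi-projective variety whose points are the polystable objects. The Hitchin map $\chi$, which sends a point to the characteristic polynomial of $\Phi$ in $\bigoplus_{j=1}^rH^0(K(D)^j)$, is proper.
\item The stable locus $\cN^s_\alpha(\gamma)$ is empty or smooth of pure dimension $\delta(\gamma)=\langle\gamma,\gamma\rangle+2$.
\end{enumerate}

Real weights cause no difficulty here, since stability depends only on the position of $\alpha$ relative to a locally finite family of rational hyperplanes.

Fix a line bundle $\Lambda$ of degree $d$. Let $\fN^0_\alpha$ be the stack of semistable Higgs bundles of type $\gamma$ with $\Tr\Phi=0$ and an isomorphism $\det E\cong\Lambda$. It is affine over $\fN_\alpha(\gamma)$, and its good quotient is the moduli space $\cN^0_\alpha$. For generic $\alpha$ these two have the same cohomology.

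Cohomology has complex coefficients. We write $P_t$ for the Poincar\'e series and $IP_t$ for that of intersection cohomology, indexed to start in degree zero. The weight polynomial of a variety $Y$ is
\[
W_t(Y)=\sum_{j,l}(-1)^{j+l}\dim\Gr^W_lH^j(Y)\,t^l .
\]
It equals $P_t(Y)$ when the cohomology is pure, and $W_{-1}(Y)$ is the Euler characteristic. We always put $q=t^2$.

\subsection{The stack of pairs}

For pairs $E'$ and $E''$, let $\mathcal H_0$ be the sheaf of parabolic maps $E'\to E''$, and let $\mathcal H_1\subset\mathcal H_0$ consist of those which are strongly parabolic at $p_2,\dots,p_n$. Denote by $\Ext^i(E',E'')$ the hypercohomology of
\begin{equation}\label{eq:complex}
\mathcal H_0\longrightarrow\mathcal H_1\otimes K(D),\qquad f\longmapsto\Phi''f-f\Phi'.
\end{equation}
As usual, $\Ext^0$ is the space of morphisms, $\Ext^1$ classifies extensions and first order deformations, and obstructions lie in $\Ext^2$ (cf.\ \cite{BR,Y2}).

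\begin{lem}\label{lem:ext}
Let $E'$ and $E''$ be $\alpha$-semistable pairs of the same slope.
\begin{enumerate}
\item[(i)] $\Ext^2(E',E'')=0$. In particular, $\fQ_\alpha(\gamma)$ is smooth for every $\alpha$.
\item[(ii)] If their types $\gamma'$ and $\gamma''$ have no label in common, then $\Hom(E',E'')=0$ and $\dim\Ext^1(E',E'')=\langle\gamma',\gamma''\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
By fact (1), a morphism between $E'$ and $E''$ has the same rank as the map it induces on the graded spaces of the flags at $p_1$. So it vanishes if it is strongly parabolic at $p_1$, or if there is no common label. By parabolic Serre duality \cite[\S 2.2]{BY}, $\Ext^2(E',E'')$ is dual to the space of morphisms $E''\to E'$ which are strongly parabolic at $p_1$. This proves both vanishing statements.

The two terms of \eqref{eq:complex} have rank $r'r''$, and $\mathcal H_0/\mathcal H_1$ has length $\sum_{p\neq p_1}\sum_im'_i(p)m''_i(p)$. In case (ii) their degrees therefore differ by $\langle\gamma',\gamma''\rangle$, and Riemann--Roch gives the dimension.
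\end{proof}

A character $\kappa$ of $H_1(X,\Z)=\pi_1(J)$ of finite order defines a rank one local system on each $\Pic^dX$. We write $\cL_\kappa$ for its pullback by the determinant to any of our spaces, and $P_t(\,\cdot\,,\kappa)$ for the Poincar\'e series with these coefficients. Under direct sum, $\cL_\kappa$ pulls back to $\cL_\kappa\boxtimes\cL_\kappa$.

Because the flag at $p_1$ is full, a pair is a Higgs bundle exactly when its residue at $p_1$ is nilpotent. Hence $\cN_\alpha(\gamma)$ is a union of fibres of $\chi$ in $\cQ_\alpha(\gamma)$. In particular, it contains the projective variety $\cC_\alpha(\gamma)=\chi^{-1}(0)$.

\begin{lem}\label{lem:stalk}
Let $\nu$ be the map from $\fQ_\alpha(\gamma)$, $\fN_\alpha(\gamma)$ or $\fN^0_\alpha$ to its moduli space.
\begin{enumerate}
\item[(i)] Restriction identifies the stalk of $R^j\nu_*\C$ at a polystable object $E$ with $H^j(B\Aut E)$.
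\item[(ii)] The inclusions $\fN_\alpha(\gamma)\subset\fQ_\alpha(\gamma)$ and $\cC_\alpha(\gamma)\subset\cN_\alpha(\gamma)\subset\cQ_\alpha(\gamma)$ induce isomorphisms on cohomology with coefficients in $\cL_\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on the moduli space, $\nu$ is the map $[U/\mathbf G]\to U/\!/\mathbf G$ with $U$ affine and $\mathbf G$ reductive. Let $\mathbf K\subset\mathbf G$ be a maximal compact subgroup. By \cite{Ne,Sch}, there is a $\mathbf K$-equivariant deformation retraction of $U$ onto its Kempf--Ness set which preserves the fibres of the quotient map. That set is proper over $U/\!/\mathbf G$, and meets each fibre in a single $\mathbf K$-orbit inside the closed $\mathbf G$-orbit. Proper base change now gives (i).

Scaling $\Phi$ preserves the determinant of $E$ and contracts the target of $\chi$ to the origin. So $R\chi_*(R\nu_*\C\otimes\cL_\kappa)$ is a conic complex, and its global cohomology is its stalk at the origin \cite[\S 3.7]{KS}. As $\chi$ is proper, this stalk is $H^*(\cC_\alpha(\gamma),R\nu_*\C\otimes\cL_\kappa)$. By (i), the complexes $R\nu_*\C$ for $\fQ_\alpha(\gamma)$ and $\fN_\alpha(\gamma)$ agree on $\cC_\alpha(\gamma)$. This proves (ii) for the stacks. For the spaces, apply the same argument to $R\chi_*\cL_\kappa$.
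\end{proof}

\subsection{Fixing the determinant}

Let $\mathcal X$ be $\cN_\alpha(\gamma)$, the closure of its stable locus, or a product of moduli spaces of Higgs bundles whose types add up to $\gamma$. Let $\mathcal X^0\subset\mathcal X$ be the locus where the total determinant is $\Lambda$ and the total trace is zero.

\begin{lem}\label{lem:det}
We have $(1+t)^{2g}P_t(\mathcal X^0)=\sum_{\kappa^r=1}P_t(\mathcal X,\kappa)$, and likewise for $IP_t$ and $W_t$. Moreover,
\[
\frac{(1+t)^{2g}}{1-q}\,P_t(\fN^0_\alpha)=\sum_{\kappa^r=1}P_t(\fN_\alpha(\gamma),\kappa).
\]
\end{lem}

\begin{proof}
The group $T^*J=J\times H^0(K)$ of rank one Higgs bundles of degree zero acts on $\mathcal X$ by tensor product. The map $\mathcal X^0\times T^*J\to\mathcal X$ is the pullback, by the determinant, of the covering $J\to\Pic^dX$ given by $L\mapsto\Lambda\otimes L^r$. The direct image of $\C$ is therefore $\bigoplus_{\kappa^r=1}\cL_\kappa$, and the first assertion follows. (Twisted cohomology gets its weight filtration as an eigenspace in the cohomology of this covering.)

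The corresponding covering of $\fN_\alpha(\gamma)$ receives a map from $\fN^0_\alpha\times T^*J\times B\C^*$. This map is a gerbe with finite group $\Z/r$, so it is an isomorphism on cohomology.
\end{proof}

\section{A Topological Description of $\cN^0_\alpha$ in Arbitrary Rank}

\subsection{Three formulas}

For a type $\gamma$ and a weight $\beta$ which is generic for it, put
\[
A_\kappa(\gamma)=P_t(\cN_\beta(\gamma),\kappa).
\]
This does not depend on $\beta$, as we check in \S 3.2. For a decomposition $\pi=\{\gamma_1,\dots,\gamma_k\}$ of $\gamma$, let $A(\pi)$ be the Poincar\'e polynomial of the smooth variety $\big(\prod_i\cN_\beta(\gamma_i)\big)^0$, where $\beta$ is generic for each $\gamma_i$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:A}
A(\pi)=(1+t)^{-2g}\sum_{\kappa^r=1}\ \prod_{i=1}^kA_\kappa(\gamma_i).
\end{equation}
In particular, $A(\{\gamma\})=P_t(\cN^0_\beta)$.

A \emph{graph on} $\pi$ is a set $G$ of two-element subsets $ij$ of $\{1,\dots,k\}$. It has $k$ vertices, $|G|$ edges and $b_0(G)$ components. Let $G_\pi$ be the graph whose edges are those $ij$ with $N_{ij}>0$. We call $\pi$ \emph{connected} if $G_\pi$ is connected.

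\begin{thm}\label{thm:main}
Let $\gamma$ be any type with a full flag at $p_1$, and let $\alpha$ be any weight.
\begin{itemize}
\item[(a)] The moduli stack has Poincar\'e series
\[
P_t(\fN^0_\alpha)=\sum_{\pi\in\Pi_\alpha(\gamma)}\frac{q^{N(\pi)}}{(1-q)^{|\pi|-1}}\,A(\pi).
\]
\item[(b)] The closure of the stable locus in $\cN^0_\alpha$ has intersection Poincar\'e polynomial
\[
\sum_{\substack{\pi\in\Pi_\alpha(\gamma)\\ \pi\ \mathrm{connected}}}(-1)^{|\pi|-1}\,q^{N(\pi)-|\pi|+1}\,A(\pi).
\]
If $g\geq1$, or if at least four flags are full, then this closure is all of $\cN^0_\alpha$ and every $\pi$ is connected.
\item[(c)] The moduli space has weight polynomial
\[
W_t(\cN^0_\alpha)=\sum_{\pi\in\Pi_\alpha(\gamma)}A(\pi)\sum_{G\ \mathrm{on}\ \pi}(1-q)^{b_0(G)-|\pi|}\prod_{ij\in G}(q^{N_{ij}}-1).
\]
\end{itemize}
\end{thm}

\noindent\emph{Remark.} We prove each formula one character at a time; see \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}. The trivial character gives the results for moduli without fixed determinant, and these are made fully explicit by Mellit's theorem \cite{Me}. It states that $A_1(\gamma)=t^{\delta(\gamma)}\mathbb H_m(-1,t^{-1})$, where $\mathbb H_m(y,z)$ is the coefficient of $\prod x_{p,i}^{m_i(p)}$ in
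\[
(y^2-1)(1-z^2)\operatorname{Log}\sum_\lambda\prod_{\square\in\lambda}
\frac{(y^{2a+1}-z^{2l+1})^{2g}}{(y^{2a+2}-z^{2l})(y^{2a}-z^{2l+2})}\prod_{p\in D}\widetilde H_\lambda(x_p;y^2,z^2).
\]
Here $\lambda$ runs over partitions, $a$ and $l$ are the arm and leg of a box, $\widetilde H_\lambda$ is the modified Macdonald polynomial, and $\operatorname{Log}$ is the plethystic logarithm. Pulling back to the covering in Lemma \ref{lem:det} shows that $A_\kappa(\gamma_i)=0$ unless $\kappa^{r_i}=1$. So only $\kappa=1$ contributes to \eqref{eq:A} if $g=0$ or if the ranks $r_i$ have no common factor. When $r$ is prime, the latter holds for every $\pi\neq\{\gamma\}$.

\subsection{The stratification by a nearby weight}

Put $\mu=\mu_\alpha(\gamma)$. Choose $\varepsilon>0$ so that every type $\gamma'$ with $m'\leq m$ satisfies either $\mu_\alpha(\gamma')=\mu$ or $|\mu_\alpha(\gamma')-\mu|>2\varepsilon$. Let $\beta$ be a weight so close to $\alpha$ that $|\mu_\beta-\mu_\alpha|<\varepsilon$ on all types, and such that $1$ and the $\beta_i(p)$ are linearly independent over $\mathbb Q$. Types of equal $\beta$-slope are then proportional. They have the same labels, and so they are equal. Thus $\beta$ is generic for every type.

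The choice of $\varepsilon$ has two consequences for pairs of $\alpha$-slope $\mu$ with multiplicities at most $m$. First, if such a pair is $\beta$-stable, then it is $\alpha$-semistable, because a subpair of larger $\alpha$-slope would have larger $\beta$-slope. Second, if it is $\alpha$-semistable, then the first step of its $\beta$-Harder--Narasimhan filtration has $\alpha$-slope greater than $\mu-2\varepsilon$, and hence equal to $\mu$. By induction, all the quotients of that filtration are $\alpha$-semistable of slope $\mu$.

List the members of each $\pi\in\Pi_\alpha(\gamma)$ in order of decreasing $\beta$-slope, and let $\fS_\pi$ be the stack of filtered pairs whose successive quotients are $\beta$-stable of types $\gamma_1,\dots,\gamma_k$. We have just seen that every point of $\fQ_\alpha(\gamma)$ comes from exactly one $\fS_\pi$. Direct sum gives a morphism
\[
\rho_\pi:Y_\pi=\prod_i\cQ_\beta(\gamma_i)\longrightarrow\cQ_\alpha(\gamma).
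\]
It is proper, since the Hitchin maps are proper and multiplication of monic polynomials is a finite map.

\begin{prop}\label{prop:perfect}
Let $V\subset\cQ_\alpha(\gamma)$ be open in the classical topology. Then $H^*(\nu^{-1}V,\cL_\kappa)$ has a filtration, natural in $V$, whose graded pieces are
\[
H^*(\rho_\pi^{-1}V,\cL_\kappa)\otimes\C[u_1,\dots,u_{|\pi|}],\qquad\pi\in\Pi_\alpha(\gamma),
\]
with degrees raised by $2N(\pi)$. Here $\deg u_i=2$. The piece for $\pi=\{\gamma\}$ is the quotient given by restriction to the $\beta$-stable locus.
\end{prop}

\begin{proof}
We first show that the $\fS_\pi$ form a stratification. In a family of $\alpha$-semistable pairs of type $\gamma$, consider the scheme of subpairs of a fixed type $\gamma'$ of $\alpha$-slope $\mu$. A limit of such subpairs is a pair of type $\gamma'$ which injects, as a sheaf, into a semistable pair of the same slope. It is therefore semistable, and by fact (1) it is a subbundle with the induced flags. So this scheme is proper over the base. If $E'$ and $E''$ are subpairs of $E$ of type $\gamma'$, then $\Hom(E',E/E'')=0$ by Lemma \ref{lem:ext}. Hence the map to the base is also injective and unramified, and it is a closed immersion.

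It follows that pairs admitting a filtration with quotients of types $\gamma_1,\dots,\gamma_k$ form a closed substack of $\fQ_\alpha(\gamma)$, in which $\fS_\pi$ is open. Its other points have strictly higher Harder--Narasimhan polygons. If we order the strata by the area under their polygons, then each initial union is open, and $\fS_{\{\gamma\}}$ comes first.

By Lemma \ref{lem:ext}, the map $\fS_\pi\to\prod_i\fQ_\beta(\gamma_i)$ is a tower of vector bundles, so $\fS_\pi$ is smooth. A nonzero graded line of the flag at $p_1$ defines a line bundle on $\fQ_\beta(\gamma_i)$ on which scalars act with weight one. Therefore $\prod_i\fQ_\beta(\gamma_i)\cong Y_\pi\times B(\C^*)^k$. Since $\nu|_{\fS_\pi}$ factors through $\rho_\pi$, we get
\begin{equation}\label{eq:stratum}
H^*(\fS_\pi\cap\nu^{-1}V,\cL_\kappa)=H^*(\rho_\pi^{-1}V,\cL_\kappa)\otimes\C[u_1,\dots,u_k].
\end{equation}

At a split point $\bigoplus E_i$, the tangent space of the smooth stack $\fQ_\alpha(\gamma)$ is $\bigoplus_{i,j}\Ext^1(E_i,E_j)$, and that of $\fS_\pi$ is the part with $i\geq j$. So the normal bundle has rank $N(\pi)$, and its Euler class is
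\[
\prod_{i<j}(u_j-u_i)^{N_{ij}}\quad\text{modulo }H^{>0}(Y_\pi)\otimes\C[u_1,\dots,u_k].
\]
Multiplication by this class is injective on \eqref{eq:stratum}, as one sees from the component of lowest degree in the first factor. The Gysin map of $\fS_\pi$ followed by restriction to $\fS_\pi$ is this multiplication. Hence, as in \cite[\S 13]{AB}, the Gysin sequence for adding each stratum breaks into short exact sequences. These give the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $V=\cQ_\alpha(\gamma)$ and apply Lemma \ref{lem:stalk}(ii) to both sides. With all the $A_\kappa$ computed using $\beta$, we obtain
\begin{equation}\label{eq:a}
P_t(\fN_\alpha(\gamma),\kappa)=\sum_{\pi\in\Pi_\alpha(\gamma)}q^{N(\pi)}\prod_i\frac{A_\kappa(\gamma_i)}{1-q}.
\end{equation}

This also proves, by induction on the rank, that $A_\kappa(\gamma)$ is independent of $\beta$. The left side does not involve $\beta$, and by induction neither do the terms with $|\pi|>1$. So $A_\kappa(\gamma)$ is the same for all rationally independent $\beta$ near any given $\alpha$. The space of weights is connected, so it is the same for all rationally independent $\beta$. Applying \eqref{eq:a} with $\alpha$ generic extends this to every generic weight.

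Part (a) now follows by summing \eqref{eq:a} over $\kappa$ and using Lemma \ref{lem:det}.
\end{proof}

\subsection{The fibres of the change of weights}

Let $\rho:\cN_\beta(\gamma)\to\cN_\alpha(\gamma)$ be the restriction of $\rho_{\{\gamma\}}$. The space $\cN_\alpha(\gamma)$ is the disjoint union of the loci $\Sigma_\pi$ of sums $E_1\oplus\cdots\oplus E_k$ with $E_i$ $\alpha$-stable of type $\gamma_i$. The direct sum map $\prod_i\cN_\alpha(\gamma_i)\to\cN_\alpha(\gamma)$ is proper with finite fibres. Since the $\gamma_i$ are distinct, it restricts to a bijection from $\prod_i\cN^s_\alpha(\gamma_i)$ onto $\Sigma_\pi$. If $\Sigma_\pi$ is nonempty, then all $N_{ij}\geq0$ by Lemma \ref{lem:ext}, and $\Sigma_\pi$ has pure dimension
\begin{equation}\label{eq:dim}
\sum_i\delta(\gamma_i)=\delta(\gamma)-2c(\pi),\qquad\text{where }c(\pi)=N(\pi)-|\pi|+1.
\end{equation}

A partition $\sigma$ of the set $\pi$ into blocks $B$ gives a coarser decomposition, also denoted $\sigma$, by adding the types in each block. Define
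\[
\phi_\pi=\sum_{\substack{G\ \mathrm{on}\ \pi\\ G\ \mathrm{connected}}}\ \prod_{ij\in G}(1-q^{N_{ij}})\prod_{ij\notin G}q^{N_{ij}}.
\]
The same sum over all graphs equals $1$. Sorting the graphs by their components gives
\begin{equation}\label{eq:one}
\sum_\sigma q^{N(\sigma)}\prod_{B\in\sigma}\phi_B=1.
\end{equation}

\begin{prop}\label{prop:fibre}
The fibre of $\rho$ over a point of $\Sigma_\pi$ has Poincar\'e polynomial $(1-q)^{1-|\pi|}\phi_\pi$. Its cohomology is generated by first Chern classes of line bundles on $\cN_\beta(\gamma)$.
\end{prop}

\noindent\emph{Remark.} This polynomial is familiar from the toric quiver varieties of \cite{HS}, which serve as local models for Higgs moduli spaces in \cite{MM}. We do not need a local model.

\begin{proof}
Let the point be $E=\bigoplus_{i=1}^kE_i$, so that $\Aut E=(\C^*)^k$. For $B\subset\pi$, let $Z_B$ be the fibre of the corresponding map $\rho$ over the sum of the $E_i$ with types in $B$. The fibre $\rho_\sigma^{-1}(E)$ is empty unless $\sigma$ comes from a partition of $\pi$. In that case the labels determine the partition, and the fibre is $\prod_{B\in\sigma}Z_B$.

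Let $V$ shrink to $E$ in Proposition \ref{prop:perfect}, with $\kappa=1$. Lemma \ref{lem:stalk}(i) and proper base change give
\[
\frac1{(1-q)^k}=\sum_\sigma q^{N(\sigma)}\prod_{B\in\sigma}\frac{P_t(Z_B)}{1-q}.
\]
The same equation holds for every subset of $\pi$. Comparing with \eqref{eq:one}, we get the first statement by induction on $k$.

Proposition \ref{prop:perfect} also shows that $H^*(B\Aut E)$ surjects onto $H^*(Z_\pi\times B\C^*)$. The former ring is generated by the Chern classes of the graded lines of the flag at $p_1$. These lines are defined on all of $\fN_\beta(\gamma)\cong\cN_\beta(\gamma)\times B\C^*$, which proves the second statement.
\end{proof}

\subsection{Intersection cohomology and the weight polynomial}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose $\Sigma_\pi\neq\emptyset$, and write $\phi_\pi=q^{N(\pi)}\sum_G\prod_{ij\in G}(q^{-N_{ij}}-1)$, with $G$ connected. Letting $q\to\infty$, we see that $(1-q)^{1-|\pi|}\phi_\pi$ has degree at most $c(\pi)$ in $q$, and that the coefficient of $q^{c(\pi)}$ is
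\[
b_\pi=(-1)^{|\pi|-1}\sum_{\substack{G\subset G_\pi\\ G\ \mathrm{connected}}}(-1)^{|G|}.
\]
The fibres of $\rho$ over $\Sigma_\pi$ are projective, so they have dimension at most $c(\pi)$. By \eqref{eq:dim}, $\rho$ is semismall.

The decomposition theorem for semismall maps \cite{BM} says that $R\rho_*\C[\delta(\gamma)]$ is the sum, over the strata $T$ of a sufficiently fine stratification, of the intersection complexes of $\overline T$ with coefficients in $R^{\delta(\gamma)-\dim T}\rho_*\C|_T$. Only strata which are open in some $\Sigma_\pi$ can contribute. On these, the local system has rank $b_\pi$. By Proposition \ref{prop:fibre} it is generated by global sections, so it is constant.

Let $I_\kappa(\gamma)$ be the intersection Poincar\'e polynomial of $\overline{\cN^s_\alpha(\gamma)}$ with coefficients in $\cL_\kappa$. The map $\prod_i\overline{\cN^s_\alpha(\gamma_i)}\to\overline{\Sigma}_\pi$ is finite and birational, so it preserves intersection cohomology. Tensoring the decomposition with $\cL_\kappa$ gives
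\begin{equation}\label{eq:semismall}
A_\kappa(\gamma)=\sum_\pi b_\pi\,q^{c(\pi)}\prod_iI_\kappa(\gamma_i).
\end{equation}
We claim that the inverse relation is
\begin{equation}\label{eq:b}
I_\kappa(\gamma)=\sum_{\sigma\ \mathrm{connected}}(-1)^{|\sigma|-1}q^{c(\sigma)}\prod_{\gamma'\in\sigma}A_\kappa(\gamma').
\end{equation}
Substitute \eqref{eq:semismall} for each factor on the right, noting that $c$ is additive under refinement by \eqref{eq:dim}. Consider a $\pi$ with $\prod_iI_\kappa(\gamma_i)\neq0$, so that all $N_{ij}\geq0$. The terms involving $\pi$ are indexed by graphs $G\subset G_\pi$, with $\sigma$ the partition into components of $G$. Such a $\sigma$ is connected exactly when $\pi$ is. The coefficient of $q^{c(\pi)}\prod_iI_\kappa(\gamma_i)$ is therefore zero if $\pi$ is disconnected, and otherwise it is
\[
(-1)^{|\pi|-1}\sum_{G\subset G_\pi}(-1)^{|G|}.
\]
This vanishes if $G_\pi$ has an edge, and equals $1$ if $\pi=\{\gamma\}$. So \eqref{eq:b} holds, and summing over $\kappa$ gives the formula in (b).

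For the last assertion, suppose that $f$ of the flags are full. Then $N_{ij}\geq(2g-2+f)r_ir_j$, which is positive under either hypothesis. Hence every $\pi$ is connected and $\phi_\pi$ has constant term $1$, so $\rho$ is surjective. Also $c(\pi)>0$ for $\pi\neq\{\gamma\}$, except possibly when $g=f=1$ and $r=2$. In that case there is no such $\pi$, since the two weights at $p_1$ do not differ by an integer. Thus $\dim\rho^{-1}\Sigma_\pi\leq\delta(\gamma)-c(\pi)<\delta(\gamma)$ for all $\pi\neq\{\gamma\}$, and the stable locus is dense in $\cN_\alpha(\gamma)$. The covering in Lemma \ref{lem:det} transfers this to $\cN^0_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix $\kappa$. Let $W^c$ be the weight polynomial of compactly supported cohomology with coefficients in $\cL_\kappa$. It is additive over stratifications and multiplicative over products. For each type $\gamma'$ occurring in an $\alpha$-decomposition of $\gamma$, put
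\[
x(\gamma')=\frac{A_\kappa(\gamma')}{1-q},\qquad
y(\gamma')=\frac{W^c\big(\cC_\alpha(\gamma')\cap\cN^s_\alpha(\gamma')\big)}{1-q}.
\]
By Lemma \ref{lem:stalk}(ii), we may compute $W_t(\cN_\alpha(\gamma),\kappa)$ on the projective variety $\cC_\alpha(\gamma)$. Cutting it along the $\Sigma_\pi$ gives
\begin{equation}\label{eq:W}
W_t(\cN_\alpha(\gamma),\kappa)=\sum_\pi(1-q)^{|\pi|}\prod_iy(\gamma_i).
\end{equation}

The smooth variety $\cN_\beta(\gamma)$ has the same cohomology as the projective variety $\cC_\beta(\gamma)=\rho^{-1}\cC_\alpha(\gamma)$. This cohomology is therefore pure, and $A_\kappa(\gamma)=W^c(\cC_\beta(\gamma))$. Cut $\cC_\alpha(\gamma)\cap\Sigma_\pi$ into connected subvarieties over which $\rho$ is a topological fibre bundle. By Proposition \ref{prop:fibre}, the Leray--Hirsch theorem applies over each of them, with a basis made of products of Chern classes. Hence $x(\gamma)=\sum_\pi\phi_\pi\prod_iy(\gamma_i)$, and likewise for each $\gamma'$. Together with \eqref{eq:one}, this gives
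\[
\sum_\pi q^{N(\pi)}\prod_ix(\gamma_i)=\sum_\pi\prod_iy(\gamma_i).
\]
On the left, expand $q^{N(\pi)}=\sum_{G}\prod_{ij\in G}(q^{N_{ij}}-1)$ and sort the graphs by their components. Induction on the rank then shows that
\[
y(\gamma)=\sum_\pi\prod_ix(\gamma_i)\sum_{G\ \mathrm{connected}}\ \prod_{ij\in G}(q^{N_{ij}}-1).
\]
Substituting this in \eqref{eq:W}, we find
\begin{equation}\label{eq:c}
W_t(\cN_\alpha(\gamma),\kappa)=\sum_\pi\prod_iA_\kappa(\gamma_i)\sum_{G\ \mathrm{on}\ \pi}(1-q)^{b_0(G)-|\pi|}\prod_{ij\in G}(q^{N_{ij}}-1).
\end{equation}
Summing over $\kappa$ completes the proof.
\end{proof}

\subsection{Example: Rank 3 over $\mathbb P^1$ with 3 full flags}

Here the generic moduli spaces of ranks one and two are points, and that of rank three is a surface with Poincar\'e polynomial $1+7q$ (cf.\ \cite{GGM}). Suppose that $\Pi_\alpha(\gamma)$ consists of one decomposition into three types of rank one, together with its coarsenings. Then $N_{ij}=r_ir_j$. Parts (b) and (c) both give $(1+7q)-3q+q=1+5q$, as one expects from contracting a chain of two rational curves. Part (a) gives
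\[
1+7q+\frac{3q^2}{1-q}+\frac{q^3}{(1-q)^2}=(1+5q)+\Big(\frac1{(1-q)^2}-1\Big).
\]
The last term accounts for the stabilizer $(\C^*)^2$ of the singular point.

\section{The Betti Numbers of $\cN^0_\alpha$ in Rank Two}

\subsection{The Poincar\'e polynomial}

Now let $r=2$. A point with trivial flag may be deleted from $D$, because the Higgs field has no pole there. So we assume that all $n$ flags are full, and that
\[
N=2g-2+n\geq1.
\]
For generic weights, Boden and Yokogawa \cite[\S 4.4]{BY} showed that the Poincar\'e polynomial is
\begin{align*}
P_{g,n}(t)={}&\frac{(1+t^3)^{2g}(1+t^2)^{n-1}+2^{n-1}t^{2n+4g-3}(1+t)^{2g}\big((2g-1)t-2g\big)}{(1-t^2)^2}\\
&-\frac{2^{n-2}(n-1)t^{2n+4g-4}(1+t)^{2g}}{1-t^2}+2^{n-1}(2^{2g}-1)t^{2n+4g-4}(1+t)^{2g-2}.
\end{align*}

For arbitrary $\alpha$, put $a_i=\alpha_2(p_i)-\alpha_1(p_i)\in(0,1)$ and
\[
S=\Big\{\epsilon\in\{\pm1\}^n\ \Big|\ \epsilon_1=1,\ \ \sum_i\epsilon_ia_i\in d+2\Z\Big\},\qquad w=|S|.
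\]
This set indexes the nontrivial $\alpha$-decompositions, that is, the walls through $\alpha$. Indeed, write a split parabolic bundle as $L\oplus M$ with $L_{p_1}=F_2(p_1)$, and let $\epsilon_i$ be $1$ or $-1$ according as $F_2(p_i)$ is $L_{p_i}$ or $M_{p_i}$. The two slopes are equal exactly when
\begin{equation}\label{eq:wall}
\deg L-\deg M=-\sum_i\epsilon_ia_i .
\end{equation}

Let $V_j\subset\C^S$ be the space of functions on $S$ given by polynomials in $\epsilon$ of degree at most $j$, with $V_j=0$ for $j<0$. The Hilbert function of $S$ is $h(j)=\dim V_j$. It equals $w$ for $j\geq n-1$. Finally, for $0\leq s\leq g$ put
\[
\lambda_s(t)=\left[\binom{2g}{s}-\binom{2g}{s-2}\right]\big(t^s+t^{s+2}+\cdots+t^{2g-s}\big).
\]

\begin{thm}\label{thm:two}
For every weight $\alpha$,
\[
P_t(\cN^0_\alpha)=P_{g,n}(t)-w(1+t)^{2g}\sum_{j=1}^{N-1}t^{2j}
+(1+t)\sum_{s=0}^g\lambda_s(t)\sum_{j\geq1}\big(w-h(j-s)\big)t^{2j}.
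\]
\end{thm}

\begin{proof}
Each nontrivial decomposition has $N(\pi)=N$ and $A(\pi)=(1+t)^{2g}$. So Theorem \ref{thm:main}(a) reads
\begin{equation}\label{eq:stacktwo}
P_t(\fN^0_\alpha)=P_{g,n}(t)+\frac{w\,t^{2N}(1+t)^{2g}}{1-t^2}.
\end{equation}

The non-stable locus $\Sigma\subset\cN^0_\alpha$ is a disjoint union of copies of $T^*J$, one for each $\epsilon\in S$. The split Higgs bundles define a map $\Sigma\times B\C^*\to\fN^0_\alpha$, and hence a ring homomorphism
\[
\psi:H^*(\fN^0_\alpha)\longrightarrow\C^S\otimes H^*(J)\otimes\C[u].
\]
By Lemma \ref{lem:stalk}(i), $R^0\nu_*\C=\C$, and the higher direct images vanish on the stable locus. On $\Sigma$, restriction identifies $R\nu_*\C$ with the direct image from $\Sigma\times B\C^*$. The triangle $\C\to R\nu_*\C\to\tau_{>0}R\nu_*\C$ therefore gives an exact sequence
\[
\cdots\longrightarrow H^i(\cN^0_\alpha)\longrightarrow H^i(\fN^0_\alpha)\xrightarrow{\ \bar\psi\ }R^i\longrightarrow H^{i+1}(\cN^0_\alpha)\longrightarrow\cdots,
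\]
where $R^*=\C^S\otimes H^*(J)\otimes u\,\C[u]$ and $\bar\psi$ is $\psi$ with the term of degree zero in $u$ discarded. If $C(t)$ is the Poincar\'e series of the cokernel of $\bar\psi$, we conclude that
\[
P_t(\cN^0_\alpha)=P_t(\fN^0_\alpha)-\frac{w\,t^2(1+t)^{2g}}{1-t^2}+(1+t)C(t).
\]
The lemma below shows that $C(t)=\sum_s\lambda_s(t)\sum_{j\geq1}(w-h(j-s))t^{2j}$. Together with \eqref{eq:stacktwo}, this proves the theorem.
\end{proof}

Let $H^*(J)=\bigoplus_{s=0}^gU_s$ be the Lefschetz decomposition, in which $U_s$ is spanned by the products of primitive classes of degree $s$ with powers of the polarization. The Poincar\'e polynomial of $U_s$ is $\lambda_s(t)$.

\begin{lem}
The image of $\psi$ is $\bigoplus_{j\geq0}\bigoplus_{s=0}^gV_{j-s}\otimes U_s\otimes u^j$.
\end{lem}

\begin{proof}
Let $\mathfrak B$ be the stack of all rank two bundles with determinant $\Lambda$ and flags over $D$, and let $\mathfrak M\subset\mathfrak B$ be the $\alpha$-semistable locus. Since $T^*J$ retracts onto $J$, we may regard $\psi$ as restriction to the stack $\mathfrak Z=S\times J\times B\C^*$ of split objects with $\Phi=0$. There are maps
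\[
\mathfrak Z\longrightarrow\mathfrak M\longrightarrow\fN^0_\alpha\longrightarrow\mathfrak B,
\]
of which the second sets $\Phi=0$ and the third forgets $\Phi$.

Restriction from $\mathfrak B$ to $\mathfrak M$ is surjective on cohomology \cite{AB,Ni}. This holds for every genus and weight: the normal space to an unstable stratum at $L\oplus M$ is $H^1$ of the sheaf of parabolic maps $L\to M$, on which $\C^*$ acts with nonzero weight, so the argument of Proposition \ref{prop:perfect} applies. It follows that the image of $\psi$ is the image of $H^*(\mathfrak B)$.

The stack $\mathfrak B$ is a $(\mathbb P^1)^n$-bundle over the stack of bundles with determinant $\Lambda$. By \cite{AB}, its cohomology is generated by the K\"unneth components of $c_2(\End\mathbb E)$, where $\mathbb E$ is the universal bundle, together with the classes
\[
x_i=c_1(F_2(p_i))-c_1(\mathbb E_{p_i}/F_2(p_i)).
\]

Over $\mathfrak Z\times X$ we have $\mathbb E=\mathbb L\oplus\mathbb M$. Let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(X)$ and $\omega$ the class of a point. Normalizing the Poincar\'e bundle at a point of $X$, we can write
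\[
c_1(\mathbb L)-c_1(\mathbb M)=u+\sum_{b=1}^{2g}\xi_b\otimes e_b+\ell\,\omega .
\]
Here $u$ generates $H^2(B\C^*)$, the $\xi_b$ are a basis of $H^1(J)$, and $\ell\in\C^S$ is the function $\deg L-\deg M$. The class $\theta=\sum_{b=1}^g\xi_b\xi_{b+g}$ is a nonzero multiple of the polarization. Then $x_i$ restricts to $\epsilon_iu$, and $-c_2(\End\mathbb E)$ restricts to
\[
\big(c_1(\mathbb L)-c_1(\mathbb M)\big)^2=u^2+2\sum_bu\xi_b\otimes e_b+2(\ell u-\theta)\,\omega .
\]
By \eqref{eq:wall}, $\ell u=-\sum_ia_i\epsilon_iu$ is a linear combination of the images of the $x_i$. Also $u=\epsilon_1u$. So the image of $\psi$ is the subalgebra generated by the classes $\epsilon_iu$, $\xi_bu$ and $\theta$.

This subalgebra is graded by powers of $u$, and its coefficient of $u^j$ is
\[
\sum_{b\geq0}V_{j-b}\otimes\C[\theta]\,H^b(J).
\]
Now $\C[\theta]H^b(J)$ is contained in $\bigoplus_{s\leq b}U_s$, and it contains $U_b$ when $b\leq g$. Since the $V_j$ increase with $j$, the sum equals $\bigoplus_sV_{j-s}\otimes U_s$.
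\end{proof}

We can now say what becomes of \cite[Theorem 4.2]{BY} on the walls. The statements about compactness and connectivity persist, while the Betti numbers change at every non-generic weight.

\begin{cor}
Suppose $N\geq2$. For every $\alpha$, the space $\cN^0_\alpha$ is noncompact, connected and simply connected. Its second Betti number is the generic one minus $h(1)$. In particular, $P_t(\cN^0_\alpha)=P_{g,n}(t)$ if and only if $\alpha$ is generic.
\end{cor}

\begin{proof}
The three topological properties hold for $\cN^0_\beta$ by \cite{BY}. The map $\rho:\cN^0_\beta\to\cN^0_\alpha$ is proper, and by Proposition \ref{prop:fibre} its fibres are nonempty and connected. So a connected covering of $\cN^0_\alpha$ pulls back to a connected covering of $\cN^0_\beta$, and all three properties pass to $\cN^0_\alpha$. For the rest, take the coefficient of $t^2$ in Theorem \ref{thm:two}, and note that $h(1)>0$ whenever $S\neq\emptyset$.
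\end{proof}

\subsection{Example: Rank 2 over $\mathbb P^1$ with 6 parabolic points}

Take $d$ even. The generic Poincar\'e polynomial is $P_{0,6}=1+7t^2+23t^4+49t^6$. Let $x,y,z$ be small positive numbers such that $1,x,y,z$ are linearly independent over $\mathbb Q$. We consider three choices of $a=(a_1,\dots,a_6)$, and describe $S$ inside $\{\epsilon_1=1\}$.

\begin{enumerate}
\item[(i)] Let $a=(\frac12,\frac12,\frac12,x,y,\frac12-x-y)$. Then $S$ is given by $\epsilon_2\epsilon_3=\epsilon_4=\epsilon_5=\epsilon_6$. So $w=h(1)=4$, and
\[
P_t(\cN^0_\alpha)=1+3t^2+19t^4+45t^6 .
\]
\item[(ii)] Let $a=(x,x,y,y,z,z)$. Then $S$ is given by $\epsilon_2=-\epsilon_1$, $\epsilon_4=-\epsilon_3$ and $\epsilon_6=-\epsilon_5$. So $w=h(2)=4$ but $h(1)=3$, and
\[
P_t(\cN^0_\alpha)=1+4t^2+t^3+19t^4+45t^6 .
\]
\item[(iii)] Let $a=(\frac12,\dots,\frac12)$, which is the case of traceless holonomy. Then $S$ is given by $\epsilon_1\cdots\epsilon_6=-1$. So $w=h(2)=16$ and $h(1)=6$, and
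\[
P_t(\cN^0_\alpha)=1+t^2+10t^3+7t^4+33t^6 .
\]
\end{enumerate}

In (i) and (ii) there are equally many decompositions, and they have the same ranks and the same invariants $N(\pi)$ and $A(\pi)$. All three series of Theorem \ref{thm:main} therefore agree in these two cases, yet the Betti numbers differ. So $P_t(\cN^0_\alpha)$ is not a sum over decompositions of terms depending only on these invariants. It also depends on the relative position of the walls.

\end{document}
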